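\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\lr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Midpoint Argument for Riemannian Foliations]
{A Midpoint Argument for Riemannian Foliations of Odd Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the Jacobi equation and the triangle inequality
Speran\c ca's theorem that a compact positively curved manifold has no
Riemannian foliation of odd codimension with bounded holonomy.
\end{abstract}

\maketitle

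\section{Introduction}

A foliation $\cF$ of a Riemannian manifold $M$ is Riemannian when it is given
locally by the fibers of Riemannian submersions. Throughout, $M$ is compact
without boundary, and all leaves have the same positive dimension. We give a
short proof of the main result of \cite{sp}.

\begin{theoremA}[Speran\c ca]\label{main}
If $M$ carries a Riemannian foliation whose codimension is odd and whose
holonomy is bounded, then some sectional curvature of $M$ is nonpositive.
\end{theoremA}

Bounded holonomy means that transport along curves orthogonal to the leaves
stretches vectors tangent to the leaves by at most a fixed factor (Definition
\ref{def:bounded}). Let $L(r)$ be the supremum of the stretching factors over
such curves of length at most $r$. The same argument gives a stronger statement.

\begin{theoremA}\label{growth}
Suppose that a Riemannian foliation of $M$ has odd codimension and positive
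vertizontal curvature. Then there are $a,\lambda>0$ with
$L(r)\geq ae^{\lambda r}$ for all $r\geq0$.
\end{theoremA}

Theorem \ref{growth} applies to the positively curved submersions
$S^n\times S^n\to S^n$, $n=3,7$, in the recent preprint of Li and Petersen, who
deduce from Theorem \ref{main} that their holonomy is unbounded
\cite[Corollaries 1.6 and 1.8]{lp}.

Theorem \ref{main} extends Berger's theorem on zeros of Killing fields
\cite{berger}, and the proof in \cite{sp}, the only earlier one known to us,
follows Berger in looking for an extremal vector. It introduces dual holonomy
fields, derives a curvature identity for them from the Gray--O'Neill equations,
and takes the supremum of their norm over an orbit of a groupoid. Since the
supremum need not be attained, a second derivative test is then carried through
a maximizing sequence. The later fatness theorems of \cite{sp2,cgs}, which
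assume an additional curvature condition, rest on the same identity.

Our proof needs no extremal vector, no limiting process, no dual fields and no
Gray--O'Neill curvature equation. They are replaced by one observation. In
positive curvature and odd codimension, there is a $\theta<1$ such that
\emph{every unit vertical vector is the midpoint of two vertical vectors, each
of which is sent by some holonomy transformation to a vector of norm at most
$\theta$}. By the triangle inequality, if $L$ is a bound for the holonomy, then
so is $\theta L$, which is absurd. The use of parity, through the kernel of a
skew-symmetric map, is taken from \cite{berger,sp}.

\subsection{Notation}

Our conventions are those of \cite{gw,sp}. The vertical bundle $\cV$ is tangent
to the leaves, the horizontal bundle is $\cH=\cV^\perp$, and $(\cdot)^{\cV}$ is
the vertical component. For horizontal fields $X,Y$ and a vertical vector $v$,
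put
\[
A_XY=(\nabla_XY)^{\cV},\qquad S_Xv=-(\nabla_vX)^{\cV},
\]
and let $A_X^*:\cV\to\cH$ be the adjoint of $A_X$. We write
$K(X,v)=\lr{R(v,X)X,v}$ for the vertizontal curvature, and a prime for the
covariant derivative along a curve.

We take for granted the following basic facts \cite[Chapter 1]{gw}. Both $A$
and $S$ are tensors, $S_X$ is self-adjoint, and $A_XY=-A_YX$. In particular,
$X\mapsto A^*_Xv$ is skew-symmetric. A geodesic that starts horizontally stays
horizontal, and a horizontal curve is a geodesic exactly when its images under
the local submersions are geodesics.

\subsection{Holonomy Fields}\label{sec:hol}

A \emph{holonomy field} along a horizontal curve $c$ is a vertical field $\xi$
that solves the linear equation $(\xi')^{\cV}=-S_{\dot c}\xi$. Differentiating
$\lr{\xi,Y}=0$ for horizontal $Y$ gives the horizontal part of $\xi'$, so that
\begin{equation}\label{eq:hol}
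\xi'=-A^*_{\dot c}\xi-S_{\dot c}\xi.
\end{equation}
For $c$ defined on $[0,1]$, we call the linear isomorphism
$\cV_{c(0)}\to\cV_{c(1)}$, $\xi(0)\mapsto\xi(1)$, a \emph{holonomy
transformation}. We recall two standard properties, with their proofs.

\emph{Inverses and compositions of holonomy transformations are holonomy
transformations.} Indeed, \eqref{eq:hol} is invariant under reparametrization,
so we may reverse and concatenate curves. A concatenation becomes smooth once
it is parametrized to be flat at the corner.

\emph{A holonomy field $\xi$ along a horizontal geodesic $\gamma$ is a Jacobi
field.} To see this near $t_0$, project $\gamma$ by a local submersion and lift
it horizontally through the points of a curve in the leaf with initial velocity
$\xi(t_0)$. The lifts $\gamma_s$ are geodesics with a common projection, so
$J=\partial_s\gamma_s|_{s=0}$ is a vertical Jacobi field. It satisfies
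$(J')^{\cV}=(\nabla_{\partial_s}\dot\gamma_s)^{\cV}|_{s=0}=-S_{\dot\gamma}J$
and $J(t_0)=\xi(t_0)$. Hence $J=\xi$.

\begin{definition}[{\cite{sp}}]\label{def:bounded}
The holonomy of $\cF$ is \emph{bounded} when the supremum $L$ of the operator
norms of all holonomy transformations is finite.
\end{definition}

Constant curves show that $L\geq1$.

\medskip

Section \ref{sec:curv} contains the only computation. Theorems \ref{main} and
\ref{growth} are proved in sections \ref{sec:main} and \ref{sec:growth}, and
section \ref{sec:final} comments on the method.

\section{The Curvature Equation}\label{sec:curv}

Given $X\in\cH_p$, let $P_t:\cV_p\to\cV_{\exp(tX)}$ be the holonomy
transformation along the geodesic $s\mapsto\exp(sX)$ from time $0$ to time $t$.

\begin{lemma}\label{lem}
Uniformly in $p\in M$ and in unit vectors $X\in\cH_p$, $v\in\cV_p$, we have, as
$t\to0$,
\begin{equation}\label{eq:exp}
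\|P_t(v+tS_Xv)\|^2
=1-t^2\bigl(K(X,v)+2\|S_Xv\|^2-\|A^*_Xv\|^2\bigr)+O(|t|^3).
\end{equation}
\end{lemma}

\begin{proof}
The vector on the left is $W(t)=\xi(t)+t\eta(t)$, where $\xi$ and $\eta$ are
the holonomy fields with $\xi(0)=v$ and $\eta(0)=S_Xv$. Thus $W(0)=v$, and
\eqref{eq:hol} and the Jacobi equation give
\begin{align*}
W'(0)&=\xi'(0)+\eta(0)=-A^*_Xv,\\
W''(0)&=\xi''(0)+2\eta'(0)=-R(v,X)X-2A^*_XS_Xv-2S_X^2v.
\end{align*}
Since $A^*_X$ takes horizontal values and $S_X$ is self-adjoint, at $t=0$ we get
\[
\lr{W',W}=0,\qquad
\|W'\|^2+\lr{W'',W}=\|A^*_Xv\|^2-K(X,v)-2\|S_Xv\|^2.
\]
So \eqref{eq:exp} is Taylor's formula. The remainder is uniform because
$\|W(t)\|^2$ is smooth in $(X,v,t)$ and the unit pairs $(X,v)$ form a compact
set.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Suppose that all vertizontal curvatures are positive. By compactness,
$K(X,v)\geq\kappa>0$ on unit pairs. By Lemma \ref{lem}, we can therefore fix
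$\epsilon>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:shrink}
\|P_{\pm\epsilon}v_\pm\|\leq\theta,\qquad
\text{where } v_\pm=v\pm\epsilon S_Xv,
\end{equation}
for all unit pairs $(X,v)$ with $A^*_Xv=0$.

Take any holonomy transformation $h:\cV_p\to\cV_q$ and any unit vector
$v\in\cV_p$. The map $X\mapsto A^*_Xv$ is skew-symmetric and $\dim\cH_p$ is
odd, so its kernel contains a unit vector $X$. For this $X$, both
$hP_{\epsilon}^{-1}$ and $hP_{-\epsilon}^{-1}$ are holonomy transformations,
and so have norm at most $L$. Since $v=\frac12(v_++v_-)$,
\begin{equation}\label{eq:mid}
\|hv\|\leq
\tfrac12\|hP_{\epsilon}^{-1}\|\,\|P_{\epsilon}v_+\|
+\tfrac12\|hP_{-\epsilon}^{-1}\|\,\|P_{-\epsilon}v_-\|
\leq\theta L.
\end{equation}
Taking the supremum over $h$ and $v$ gives $L\leq\theta L$. This contradicts
$1\leq L<\infty$. \qed

\section{Proof of Theorem \ref{growth}}\label{sec:growth}

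Here $L(r)$ is the supremum of $\|h\|$ over the holonomy transformations along
curves of length at most $r$. Equation \eqref{eq:hol} gives
$L(r)\leq e^{\sigma r}$, where $\sigma=\max_{\|X\|=1}\|S_X\|$. So $L(r)$ is
finite, and its growth is at most exponential.

The choice of $\epsilon$ and $\theta$ in \eqref{eq:shrink} did not use bounded
holonomy. If $h$ comes from a curve of length at most $r$, then
$hP_{\pm\epsilon}^{-1}$ come from curves of length at most $r+\epsilon$. The
first inequality in \eqref{eq:mid} therefore yields
\[
L(r)\leq\theta L(r+\epsilon).
\]
As $L(0)=1$, we get $L(n\epsilon)\geq\theta^{-n}$ for all integers $n\geq0$.
Since $L(r)$ is nondecreasing, $L(r)\geq\theta^{\,1-r/\epsilon}$. \qed

\section{Final Remarks}\label{sec:final}

\subsection{The correction term}

A holonomy field with $\xi(0)=v$ along the geodesic of $X$ satisfies
\[
\tfrac12(\|\xi\|^2)''(0)=\|A^*_Xv\|^2+\|S_Xv\|^2-K(X,v),
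\]
so the $S$-term works against the curvature. In \cite[Proposition 4.2]{sp} its
sign is reversed by passing to dual fields, a device related to the virtual
Jacobi fields of Verdiani and Ziller \cite{vz} and to Wilking's transversal
Jacobi equation \cite{wilking}. Lemma \ref{lem} is an elementary counterpart of
those identities. It reverses the sign by moving the initial vector from $v$ to
$v+tS_Xv$. This displacement is odd in $t$, so it cancels when the two
directions of the geodesic are averaged.

\subsection{Arbitrary codimension}

In \cite{sp}, Theorem \ref{main} is derived from an inequality that holds in
every codimension \cite[Theorem 5.1]{sp}. The midpoint argument recovers that
inequality too, under a weaker hypothesis.

\begin{prop}
Suppose that a Riemannian foliation of $M$ has positive codimension and that
$\liminf_{r\to\infty}r^{-1}\log L(r)=0$. Then there are $p\in M$ and a unit
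vector $v\in\cV_p$ such that
\[
K(X,v)+2\|S_Xv\|^2\leq\|A^*_Xv\|^2\qquad\text{for all }X\in\cH_p.
\]
\end{prop}

\begin{proof}
Let $Q(X,v)$ be the coefficient of $-t^2$ in \eqref{eq:exp}. If there is no
such $v$, the continuous function $v\mapsto\max_{\|X\|=1}Q(X,v)$ has a positive
minimum $\kappa$ on the unit vertical bundle. By Lemma \ref{lem}, there are
$\epsilon>0$ and $\theta\in(0,1)$ such that \eqref{eq:shrink} holds for all
unit pairs with $Q(X,v)\geq\kappa$. Every unit vertical vector belongs to such
a pair. Hence the argument of section \ref{sec:growth} gives
$L(r)\geq\theta^{\,1-r/\epsilon}$, contrary to the hypothesis.
\end{proof}

\end{document}
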